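# The toric boundary of the SL(2,ℂ) character variety, without coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayilliath-Kutteri, Farajzadeh-Tehrani and Frohman compactified the SL(2,ℂ) character variety of a closed surface using intersection numbers with $9g-9$ curves. Their boundary is a union of toric varieties whose intersection complex is a sphere. We give a short proof that uses no coordinates on the set of multicurves and no formulas for intersection numbers. It applies to every finite set of curves that determines measured foliations.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and put
$$X=\operatorname{Hom}(\pi_1\Sigma,\mathrm{SL}_2(\mathbb C))/\!/\mathrm{SL}_2(\mathbb C),\qquad A=\mathbb C[X].$$
A *multicurve* is an isotopy class of disjoint unions of essential simple closed curves. Parallel components and the empty multicurve are allowed. For a finite family $\gamma$ of loops, let $[\gamma]\in A$ be the product of their negated trace functions. The elements $[m]$, for $m$ a multicurve, form a basis of $A$.

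Let $\mathcal{MF}$ be the space of measured foliations, including $0$. A finite set $\mathcal C$ of isotopy classes of essential simple closed curves gives a map
$$\iota:\mathcal{MF}\to\mathbb R_{\ge0}^{\mathcal C},\qquad \iota(\mu)=(i(\mu,c))_{c\in\mathcal C}.$$
Call $\mathcal C$ *determining* if $\iota$ is injective. The classical example has $9g-9$ curves: the curves $a_j$ of a pants decomposition, their dual curves $a_j'$, and the Dehn twists $a_j''$ of $a_j'$ along $a_j$.

Write $|u|$ for the sum of the coordinates of $u\in\mathbb R^{\mathcal C}$, and put $|m|=|\iota(m)|$. Let $Q\subset\mathbb N^{\mathcal C}$ be the image of the set of multicurves. Define
$$F_d=\operatorname{span}\{[m]:|m|\le d\},\qquad R=\bigoplus_{d\ge0}F_dx^d,\qquad G=R/xR=\bigoplus_{d\ge 0}F_d/F_{d-1}.$$

**Theorem.** *Let $\mathcal C$ be any determining set, for example the $9g-9$ curves.*

1. *The $F_d$ form a projective filtration: $F_0=\mathbb C$ and $R$ is a finitely generated algebra. The variety $\overline X=\operatorname{Proj}R$ is a normal projective compactification of $X$. Its boundary $D=\operatorname{Proj}G$ is reduced.*

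2. *The set $\iota(\mathcal{MF})$ is the support of a finite rational fan $\Delta$ whose maximal cones have dimension $6g-6$. The polytopes $P_\sigma=\sigma\cap\{|u|=1\}$, for $\sigma\in\Delta$, form a complex $P$ homeomorphic to $S^{6g-7}$. Each $Q_\sigma=Q\cap\sigma$ is a finitely generated saturated monoid of finite index in $\sigma\cap\mathbb N^{\mathcal C}$.*

3. *The boundary $D$ is the union of normal projective toric varieties $D_\sigma\cong\operatorname{Proj}\mathbb C[Q_\sigma]$ with moment polytopes $P_\sigma$. The closed toric strata of $D_\sigma$ are the $D_\tau$ for the nonzero faces $\tau$ of $\sigma$, and $D_\sigma\cap D_{\sigma'}=D_{\sigma\cap\sigma'}$ as schemes.*

4. *The intersection complex of $D$ is dual to $P$ and is homeomorphic to $S^{6g-7}$.*

Saturation and moment polytopes are taken with respect to the lattice $\mathbb ZQ_\sigma$.

### Previous work

For the $9g-9$ curves, this is the main theorem of Ayilliath-Kutteri, Farajzadeh-Tehrani and Frohman [AFF, Theorem 1.5]. Theirs is the only proof I know. It computes $\iota$ in Dehn–Thurston coordinates by a bigon analysis and lists the domains of linearity. It then uses angle coordinates to prove saturation, and a leading-term theorem in modified Dehn–Thurston coordinates to compute $G$.

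Punctured surfaces are treated in [W, FF] and, for general groups, in [Su]. Argüz and Bousseau [AB] take [AFF] as input and prove that $(\overline X,D)$ is log canonical and log Calabi–Yau. The recent preprint [PW], of which I have seen only excerpts, also uses a boundary of this kind.

### What is new

The proof is new, as is the extension to all determining sets. We obtain the fan from the ring instead of constructing it first.

- Injectivity of $\iota$ gives $G$ a multigrading with pieces of dimension at most one. Taking parallel copies of curves shows that $G$ is reduced.
- One classical trace identity shows that $G$ is finitely generated. Its homogeneous prime ideals then give the fan.
- Saturation follows by applying the same construction with at most three more curves.

The proof is in Section 3. We do not reprove the explicit formulas of [AFF] or normalize the nonzero structure constants of $G$ to $1$. Neither is part of the theorem.

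Section 4 compares $P$ with the complex of [AFF] and records a necessary correction. The underlying polyhedron is the same, but the Dehn–Thurston cells used there subdivide the moment polytopes of the components of $D$, sometimes strictly. Those cells must be merged into the cells of our $P$ to obtain the components.

## 2. Classical inputs

**(A) The multicurve basis** [Bu, PS, CM]. The $[m]$ form a basis of $A$. A contractible loop has value $-2$, and the value of a diagram with a crossing is minus the sum of the values of its two smoothings.

**(B) Normality** [BS, Sh]. The ring $A$ is an integrally closed domain.

**(C) Thurston's sphere** [FLP]. Multicurves embed in $\mathcal{MF}$, and each $i(\cdot,c)$ extends to a continuous homogeneous function on $\mathcal{MF}$. The projectivization $\mathcal{PMF}$ is homeomorphic to $S^{6g-7}$, and the classes of nonempty multicurves are dense in it.

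**(D) The $9g-9$ theorem** ([FLP, Exposé 6 and Appendix C]; [FM, p. 438]). The curves $a_j,a_j',a_j''$ form a determining set.

From (D) we use only injectivity. We assume no piecewise linear structure on $\mathcal{MF}$.

## 3. Proof of the theorem

Fix a hyperbolic metric and represent the curves of $\mathcal C$ by geodesics. Every multicurve has a representative that meets all of them minimally and avoids their crossing points: take curves parallel and close to its geodesic components.

### Step 1. The multigrading

**Lemma 1.** *If a finite family $\gamma$ of loops crosses each $c\in\mathcal C$ transversally $w_c$ times, then $[\gamma]$ is a linear combination of elements $[m]$ with $\iota(m)\le w$ coordinatewise.*

*Proof.* Perturb $\gamma$ so that it has only transverse double points, all off the curves of $\mathcal C$. Smooth them and delete contractible circles, using (A). This creates no intersections with any $c$. ∎

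Thus every term $[m'']$ of $[m][m']$ satisfies $\iota(m'')\le\iota(m)+\iota(m')$. In particular $F_dF_{d'}\subset F_{d+d'}$. Such a term has degree $|m|+|m'|$ only if $\iota(m'')=\iota(m)+\iota(m')$, and by injectivity at most one multicurve satisfies this equation. Injectivity also gives $F_0=\mathbb C$.

For $q=\iota(m)$, let $e_q$ be the class of $[m]$ in $F_{|m|}/F_{|m|-1}$. Put $e_q=0$ for $q\notin Q$. The $e_q$ with $q\in Q$ form a basis of $G$, and
$$e_qe_{q'}\in\mathbb C\,e_{q+q'},\qquad e_q^k=e_{kq}\ne0\qquad(q,q'\in Q,\ k\ge1).\tag{1}$$
The second relation holds because $[m]^k$ is the basis element given by $k$ parallel copies of $m$.

### Step 2. Finite generation

**Lemma 2.** *The algebra $R$, and hence $G$, is finitely generated.*

*Proof.* The geodesics of $\mathcal C$ cut $\Sigma$ into discs, since otherwise some essential simple closed curve would have $\iota=0$. Let $\Gamma\subset\Sigma$ be the dual graph of this cell decomposition, with $V$ vertices.

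For a closed edge path $\gamma$ in $\Gamma$ of length $\ell(\gamma)$, Lemma 1 gives
$$y_\gamma:=\operatorname{tr}(\gamma)\,x^{\ell(\gamma)}\in R.$$
A multicurve $m$ in minimal position is homotopic to a family of closed edge paths of total length $|m|$. So $[m]x^{|m|}$ is, up to sign, a product of elements $y_\gamma$. Hence $x$ and the $y_\gamma$ generate $R$.

We use Vogt's identity [V] for four $2\times2$ matrices. Writing $T_{ij\cdots}=\operatorname{tr}(M_iM_j\cdots)$, it reads
$$2T_{1234}=T_1T_2T_3T_4+T_{12}T_{34}+T_{23}T_{41}-T_{13}T_{24}+\sum_{\text{cyclic}}\bigl(T_1T_{234}-T_1T_2T_{34}\bigr).$$
By multilinearity and cyclic symmetry, it suffices to check this when $M_4=I$ and when all $M_i$ are traceless. The first case is a substitution. The second follows from $M_iM_j+M_jM_i=T_{ij}I$.

If $\ell(\gamma)>3V$, then $\gamma$ visits some vertex four times. After a cyclic rotation, $\gamma=\gamma_1\gamma_2\gamma_3\gamma_4$ with each $\gamma_i$ a nonempty closed path at that vertex. Every monomial on the right of the identity uses each index exactly once. Multiplying by $x^{\ell(\gamma)}$ therefore expresses $y_\gamma$ as a polynomial in elements $y_\delta$ with $\ell(\delta)<\ell(\gamma)$.

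So $R$ is generated by $x$ and the finitely many $y_\gamma$ with $\ell(\gamma)\le3V$. ∎

### Step 3. The fan

This step uses only (1) and finite generation. The argument is of a standard kind in the theory of toric face rings and multigraded algebras; compare [IR] and [St, Chapter 10]. Here "homogeneous" refers to the $\mathbb Z^{\mathcal C}$-grading given by (1).

**Lemma 3.** *The ring $G$ is reduced. There is a finite rational fan $\Delta$, whose support contains $Q$, such that:*

- *each $Q_\sigma=Q\cap\sigma$ is a finitely generated monoid that generates the cone $\sigma$;*
- *the homogeneous primes of $G$ are exactly the ideals $\mathfrak p_\sigma=\operatorname{span}\{e_q:q\notin\sigma\}$;*
- *$G/\mathfrak p_\sigma\cong\mathbb C[Q_\sigma]$ as graded algebras.*

*For $q,q'\in Q$, we have $e_qe_{q'}\neq0$ if and only if $q$ and $q'$ lie in a common cone.*

*Proof.* The nilradical and the minimal primes of a $\mathbb Z^{\mathcal C}$-graded ring are homogeneous. A homogeneous ideal of $G$ is spanned by the $e_q$ it contains. No basis element is nilpotent, so $G$ is reduced.

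Choose algebra generators $e_{q_1},\dots,e_{q_r}$. By (1), every basis element is a nonzero multiple of a monomial in them. For a homogeneous prime $\mathfrak p$, the set $M=\{q:e_q\notin\mathfrak p\}$ is therefore the monoid generated by the $q_j$ it contains. Put $\sigma=\mathbb R_{\ge0}M$, and let $\Delta$ be the finite set of cones obtained in this way.

Every rational point of $\sigma$ has a positive integer multiple in $M$. If $q\in Q\cap\sigma$, then $e_q^k=e_{kq}\notin\mathfrak p$ for some $k\geq1$, so $q\in M$. Hence $M=Q_\sigma$ and $\mathfrak p=\mathfrak p_\sigma$.

Choose a complex point $z$ of $\operatorname{Spec}(G/\mathfrak p)$ at which no generator $e_{q_j}$ with $q_j\in M$ vanishes. Then $e_q\mapsto e_q(z)\chi^q$ is a graded isomorphism $G/\mathfrak p\to\mathbb C[Q_\sigma]$, where $\chi^q$ is the monomial with exponent $q$.

Since $G$ is reduced, each nonzero element lies outside some minimal prime. Applied to $e_q$, this shows that the cones cover $Q$. Applied to $e_qe_{q'}$, it gives the last assertion of the lemma.

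It remains to check the fan axioms. If $\tau$ is a face of $\sigma\in\Delta$, the kernel of the face projection
$$G\to\mathbb C[Q_\sigma]\to\mathbb C[Q_\sigma\cap\tau]$$
is a homogeneous prime with cone $\tau$. Thus $\tau\in\Delta$.

Given $\sigma,\sigma'\in\Delta$, choose $q\in Q$ in the relative interior of the rational cone $\sigma\cap\sigma'$. The smallest face $\tau$ of $\sigma$ containing $q$ contains $\sigma\cap\sigma'$. For any $a\in Q_\tau$, we can write $kq=la+b$ with $k,l\ge1$ and $b\in Q_\tau$. Then $e_a^le_b$ is a nonzero multiple of $e_q^k\notin\mathfrak p_{\sigma'}$, so $a\in\sigma'$. Hence $\sigma\cap\sigma'=\tau$ is a face of $\sigma$, and by symmetry of $\sigma'$. ∎

### Step 4. The sphere

**Lemma 4.** *The support of $\Delta$ is $\iota(\mathcal{MF})$, and $P\cong S^{6g-7}$. Every maximal cone has dimension $6g-6$.*

*Proof.* By Lemma 3, $P$ is the closure of $\{q/|q|:q\in Q\setminus0\}$. The map $\mu\mapsto\iota(\mu)/|\iota(\mu)|$ is a continuous injection of the compact space $\mathcal{PMF}$. By (C), its image is the same closure. So it is a homeomorphism onto $P$.

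The relative interior of a maximal cell is open in $P$, so it has dimension $6g-7$. ∎

### Step 5. Saturation

**Lemma 5.** *For every $\sigma\in\Delta$, we have $Q_\sigma=\sigma\cap\mathbb ZQ_\sigma$.*

*Proof.* Let $u\in\sigma\cap\mathbb ZQ_\sigma$. Then $ku=\iota(m)$ for some multicurve $m$ and some $k\ge1$. Let $\alpha$ be any component of $m$, and let $r$ be its multiplicity. It suffices to show that $k$ divides $r$, for then $m/k$ is a multicurve with image $u$.

Extend the distinct components of $m$ to a pants decomposition. Cutting along the pants curves other than $\alpha$ leaves $\alpha$ in a one-holed torus or a four-holed sphere. Let $\alpha'$ be a dual curve there, meeting $\alpha$ once or twice respectively. In the second case, $\alpha'$ bounds a pair of pants together with two pants curves $\beta,\beta'$, possibly equal. Put, respectively,
$$h=i(\cdot,\alpha')\qquad\text{or}\qquad h=\tfrac12\bigl(i(\cdot,\alpha')+i(\cdot,\beta)+i(\cdot,\beta')\bigr).$$
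Then $h(m)=r$. Also $h$ is an integer on every multicurve, because a closed curve crosses the boundary of a pair of pants an even number of times.

Add the curves appearing in $h$ to $\mathcal C$. The larger set is still determining, so Steps 1–4 give it a fan $\Delta'$. By Lemma 4, the linear map $\pi$ that forgets the new coordinates is a bijection from the support of $\Delta'$ to the support of $\Delta$. Its inverse is linear on each cone $\pi(\sigma')$, $\sigma'\in\Delta'$. Hence so is $h\circ\iota^{-1}$.

The finitely many rational cones $\sigma\cap\pi(\sigma')$ cover $\sigma$. Those of dimension $\dim\sigma$ already cover it, since their union is closed and dense. Choose one of these, $\tau$, containing $u$. Let $\lambda$ be a linear form that agrees with $h\circ\iota^{-1}$ on $\tau$.

Write $u=a-b$ with $a,b\in Q_\sigma$. After adding to both a large multiple of a point of $Q_\sigma$ in the relative interior of $\tau$, we may assume $a,b\in\tau$. Then
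$$r/k=\lambda(u)=\lambda(a)-\lambda(b)\in\mathbb Z.\qquad ∎$$

### Step 6. Conclusion

**Part 1.** By Lemma 2 and $F_0=\mathbb C$, the scheme $\overline X$ is a projective variety. The open set $x\ne0$ is $\operatorname{Spec}A=X$. Its complement is $\operatorname{Proj}G$, which is reduced by Lemma 3.

Normality follows by a standard argument; compare [Mo, AB]. Let $f$ in the fraction field of $R$ be integral over $R$. The ring $R[1/x]=A[x^{\pm1}]$ is integrally closed by (B), so $f=y/x^k$ with $y\in R$ and $k\ge0$ minimal. If $k>0$, clearing denominators in an integral equation gives $y^n\in xR$ for some $n\geq1$. Since $R/xR$ is reduced, $y\in xR$, contradicting minimality. So $R$ and $\overline X$ are normal.

**Part 2.** This is Lemmas 3–5. The index is finite because $Q_\sigma$ generates the cone $\sigma$.

**Part 3.** Put $D_\sigma=\operatorname{Proj}(G/\mathfrak p_\sigma)$. By Lemmas 3 and 5,
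$$D_\sigma\cong\operatorname{Proj}\mathbb C[\sigma\cap\mathbb ZQ_\sigma],$$
which is the normal projective toric variety of the rational polytope $P_\sigma$. Its closed toric strata are given by the face projections, so they are the $D_\tau$. The irreducible components of $D$ correspond to the minimal primes, hence to the maximal cones. The formula for intersections follows from
$$\mathfrak p_\sigma+\mathfrak p_{\sigma'}=\mathfrak p_{\sigma\cap\sigma'}.$$

**Part 4.** Every cell $E$ of $P$ is the intersection of the maximal cells containing it. To see this, take $p$ in the relative interior of $E$. The union $S$ of these maximal cells is a neighbourhood of $p$. If they all contained a point $p'\notin E$, then both $S$ and $S\setminus\{p\}$ would be star-shaped about $p'$, because $E$ is a face of each of them. The local homology of $P$ at $p$ would then vanish, which is impossible in a sphere.

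By Part 3, the poset of nonempty intersections of components of $D$ is therefore the poset of cells of $P$. The intersection complex records this poset with incidences reversed, so it is the dual block complex of $P$. The two have the same barycentric subdivision, namely the order complex of the poset. Hence the intersection complex is homeomorphic to $S^{6g-7}$. This proves the theorem. ∎

## 4. Comparison with Dehn–Thurston coordinates

This section is not used above. It identifies $P$ in the terms of [AFF], so let $\mathcal C$ be the $9g-9$ curves.

We recall the classical parametrization [PH, Theorems 1.2.1 and 3.1.1]. Let $\mathcal D=(\mathbb R_{\ge0}\times\mathbb R)^{3g-3}$, with coordinates $(n_i,t_i)$. There is a homogeneous map $v\mapsto m_v$ from $\mathcal D$ to $\mathcal{MF}$, with $n_i=i(m_v,a_i)$. It becomes a homeomorphism after identifying $(0,t_i)$ with $(0,-t_i)$ in each factor. Multicurves correspond to the *lattice points*, meaning the integer vectors with $n_i+n_j+n_k$ even for every pair of pants.

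Put $\psi(v)=\iota(m_v)$. The hyperplanes $n_i=n_j+n_k$ associated with the pairs of pants cut $\mathcal D$ into closed *chambers*.

**Proposition 6.** *Let $K$ be a chamber, and let $K^+$ be the part where all $n_i>0$. For $\sigma\in\Delta$, the closure $N_\sigma$ of $K^+\cap\psi^{-1}(\sigma)$ is empty or is a rational polyhedral cone on which $\psi$ is linear. Conversely, every full-dimensional convex subcone of $K$ on which $\psi$ is linear lies in some $N_\sigma$.*

*Proof.* We use the familiar smoothing argument in annuli; compare [FKL]. Let $v,w\in K^+$ be lattice points. In each pair of pants, the standard arcs of $m_v$ and $m_w$ belong to the same three mutually disjoint types. They can be drawn disjointly, and together they form the standard arcs of $m_{v+w}$. All crossings then lie in the annuli around the $a_i$, where the strands run monotonically from one side to the other.

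Exactly one smoothing keeps all strands monotone. It is $m_{v+w}$, since the twist is a signed count of crossings with a fixed arc across the annulus. Every other smoothing turns back in some annulus and has smaller intersection number with its core. By (1) and Lemma 3,
$$\psi(v+w)=\psi(v)+\psi(w)\iff e_{\psi(v)}e_{\psi(w)}\ne0\iff\psi(v),\psi(w)\text{ lie in a common cone}.\tag{2}$$

The set $\sigma\cap\psi(K^+)$ is cut out of $\sigma$ by rational linear inequalities in the coordinates $n_i$. On this set $\psi^{-1}$ is continuous and homogeneous, and by (2) it is additive on the points of $Q$. It is therefore rational linear. This proves the first claim.

Suppose $\psi$ is linear on a full-dimensional convex cone $N\subset K$. By (2), no product of elements $e_{\psi(v)}$, with $v$ an interior lattice point of $N$, is zero. So some minimal prime $\mathfrak p_\sigma$ contains none of these elements. Scaling and taking closures gives $N\subset N_\sigma$. ∎

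Cutting $P$ along the hyperplanes $n_i=n_j+n_k$ thus gives a complex with all the properties listed in [AFF, Theorem 1.4], including linearity in Dehn–Thurston coordinates. The modified coordinates used there are linear in the ordinary ones on each chamber. Moreover, any decomposition of the chambers into convex domains of linearity, as used in [AFF], subdivides $P$.

The proposition also shows that $\psi$ induces a PL homeomorphism from $\mathcal D/\!\sim\;\cong\mathbb R^{6g-6}$ onto the cone over $P$. So $P$ is a PL sphere, and its dual blocks are PL balls.

**Remark 7 (the subdivision can be strict).** Take $g=2$ with three nonseparating pants curves, and use the conventions of [AFF, §§6–7]. Write coordinates as $(n;t)$, and consider
$$a_1''=(2,0,0;1,0,0),\qquad b=(0,1,1;0,0,0).$$
These curves cross once in each pair of pants. Their four smoothings have $n=(2,1,1)$ and twists $(1,1,1)$, $(2,0,0)$, $(2,0,0)$ and $(3,-1,-1)$. Call the last one $y$. The intersection numbers with $(a_j;a_j';a_j'')$ are
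$$\begin{aligned}
\iota(a_1'')&=(2,0,0;\ 4,4,4;\ 0,4,4),\\
\iota(b)&=(0,1,1;\ 2,0,0;\ 2,2,2),\\
\iota(y)&=(2,1,1;\ 6,4,4;\ 2,6,6).
\end{aligned}$$
The first row follows from $i(a_1',a_1'')=4$ and $i(a_1',a_j')=4$ for $j\ne1$. The other two follow from the formulas of [AFF, §7] for the chamber where all triangle inequalities hold:
$$n_i'=2|t_i|+n_j+n_k-n_i,\qquad n_i''=2|t_i-n_i|+n_j+n_k-n_i.$$

The third row is the sum of the first two, so the product of $a_1''$ and $b$ is nonzero in $G$. They therefore lie in one cone of $\Delta$, although they are strictly on opposite sides of the wall $n_1=n_2+n_3$. Thus the description of the components in [AFF, Theorem 1.5], and the vanishing rule in [AFF, Theorem 4.2(2)], must be read with the merged cones of $\Delta$.
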